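\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\subjclass[2020]{20B30, 11B75}
\keywords{symmetric groups; conjugacy classes; normal coverings; generation of groups}

\begin{document}

\title[Normal coverings in odd degree]{The normal covering number of symmetric groups of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(G)$ be the least number of proper subgroups whose conjugates cover the finite non-cyclic group $G$. Bubboloni, Praeger and Spiga conjectured a formula for $\gamma(\Sym(n))$ in terms of the two smallest prime divisors $p_1,p_2$ of $n$. We show that their formula fails for every odd $n$ with at least three prime divisors, unless $n/15$ is prime. We then prove that, for large odd $n$,
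$$\gamma(\Sym(n))=\frac n2\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)\Big(1-\frac1{2p_3}\Big)+\frac{n}{2p_1p_2p_3}+\frac72$$
whenever the remaining prime divisors $p_3<p_4<\cdots$ and $n$ are large enough compared with $p_1p_2$. This determines $\gamma(\Sym(n))$ exactly for a positive proportion of the odd integers. For the same degrees we find, up to an error $n^{o(1)}$, the largest number of conjugacy classes that pairwise generate $\Sym(n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite non-cyclic group. A set $\delta$ of pairwise non-conjugate proper subgroups is a {\em basic set} for $G$ if every element of $G$ has a conjugate in some member of $\delta$. The members of $\delta$ are its {\em basic components}, and the least size of a basic set is the {\em normal covering number} $\gamma(G)$. A set of conjugacy classes is {\em independent} if any two elements taken from different classes of the set generate $G$. Following Britnell and Mar\'oti~\cite{BM}, we write $\kappa(G)$ for the largest size of an independent set, so that $\kappa(G)\leq\gamma(G)$.

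The study of $\gamma(\Sym(n))$ began with Bubboloni and Praeger~\cite{BP}. Bubboloni, Praeger and Spiga proved in~\cite{BPS1} that $\gamma(\Sym(n))$ and $\kappa(\Sym(n))$ grow linearly with $n$, and in~\cite{BPS2} they turned to the exact value. Let $p_1<p_2<\cdots$ be the prime divisors of $n$. They conjectured that, if $n$ is neither a prime power nor a product of two primes, then $\gamma(\Sym(n))$ equals
\begin{equation}\label{g}
g(n):=\frac n2\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)+2;
\end{equation}
see also~\cite[Problem 18.23]{Kou}. For odd $n$ this is true when $n$ has exactly two prime divisors~\cite{BP}, and it is confirmed in~\cite{BPS2} for $n=15r$ with $r$ in an infinite set of primes. In~\cite{BPS3}, a construction of Mar\'oti was used to refute the conjecture for certain odd $n$ with many prime divisors. More recently, Eberhard and Mellon~\cite{EM} related $\gamma(\Sym(n))$, for $n$ odd, to sets of integers containing no coprime additive cube, and showed that $\liminf_{n\text{ odd}}\gamma(\Sym(n))/n$ lies between $1/12$ and $1/6$. To our knowledge, the odd degrees in which $\gamma(\Sym(n))$ has been determined form a set of density zero, and no replacement for~\eqref{g} has been proposed.

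For $n$ odd with at least three prime divisors, put
\begin{equation}\label{h}
h(n):=\frac n2\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)\Big(1-\frac1{2p_3}\Big)+\frac{n}{2p_1p_2p_3}+\frac72
\end{equation}
and
$$\sigma(n):=\sum_{i\geq3}\frac1{p_i}.$$
Our first result shows that the failure of~\eqref{g} is the rule in odd degree.

\begin{theorem}\label{upper}
If $n$ is odd and has at least three prime divisors, then $\gamma(\Sym(n))\leq h(n)$. Moreover $h(n)<g(n)$, unless $n/15$ is prime, in which case $h(n)=g(n)$.
\end{theorem}

For instance $\gamma(\Sym(231))\leq 67$, whereas $g(231)=68$. The degrees $15r$ examined in~\cite{BPS2} are precisely those in which the two formulas agree. Our main result says that~\eqref{h} is the exact value over a wide range.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ be odd with at least three prime divisors, and suppose that
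\begin{equation}\label{hyp}
p_1p_2p_3\,\sigma(n)^2\leq\frac1{200}\qquad\text{and}\qquad p_1p_2\leq n^{1/5}.
\end{equation}
Then $\gamma(\Sym(n))=h(n)$.
\end{theorem}

There is no restriction here on the number of prime divisors of $n$ or on their multiplicities. The two theorems have the following consequences, the second of which decides the conjecture in every large odd degree.

\begin{corollary}\label{cor}
\begin{description}
\item[(i)] The odd integers $n$ with $\gamma(\Sym(n))=h(n)$ have positive lower density.
\item[(ii)] Let $n$ be a sufficiently large odd integer which is neither a prime power nor a product of two primes. Then $\gamma(\Sym(n))=g(n)$ if and only if $n$ has exactly two prime divisors or $n/15$ is prime.
\end{description}
\end{corollary}

The same method applies to pairwise generation. We write $\varphi$ for the Euler function.

\begin{theorem}\label{kappa}
Let $n$ be odd with at least three prime divisors, and suppose that $p_1p_2\,\sigma(n)\leq1/200$. Then, for every $\eta>0$,
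$$\kappa(\Sym(n))=\frac{\varphi(n)}4+\frac n4\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)+O_\eta(n^\eta).$$
\end{theorem}

Since $p_3\sigma(n)\geq1$, the hypothesis of Theorem~\ref{kappa} follows from~\eqref{hyp}.

We do not determine $\gamma(\Sym(n))$ for all odd $n$, and~\eqref{h} is not always its value. If $n$ has exactly three prime divisors, the first condition in~\eqref{hyp} reads $p_3\geq200\,p_1p_2$. On the other hand, Proposition~\ref{second} shows that $\gamma(\Sym(n))<h(n)$ as soon as $2p_3+2<(p_1-3)(p_2-3)$. So the first condition in~\eqref{hyp} has the right order of magnitude.

\begin{question}
Let $n$ be large and odd with exactly three prime divisors. Is $\gamma(\Sym(n))$ always the smaller of the bounds in Theorem~\ref{upper} and Proposition~\ref{second}?
\end{question}

The proof of Theorem~\ref{upper} is elementary. Theorems~\ref{main} and~\ref{kappa} depend on the classification of the finite simple groups through Lemma~\ref{primitive}.

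\subsection{Partitions and permutations}\label{part}
From now on $n$ is odd and has at least three prime divisors. The {\em type} of a permutation in $\Sym(n)$ is the partition $[x_1,\dots,x_\ell]$ of $n$ whose {\em terms} are its cycle lengths. A type {\em belongs to} a subgroup if some element of the subgroup has that type. As $n$ is odd, a type belongs to $\Alt(n)$ if and only if it has an odd number of terms.

A {\em subsum} of a type is a sum of some, but not all, of its terms. Thus a type belongs to $\Sym(k)\times\Sym(n-k)$ if and only if $k$ is a subsum. We call a subset of $\{1,\dots,n-1\}$ {\em symmetric} if it is invariant under $k\mapsto n-k$. The set of subsums of a type is symmetric, and up to this symmetry the subsums of $[a,b,c,d]$ are
$$a,\quad b,\quad c,\quad d,\quad a+b,\quad a+c,\quad a+d.$$

If a prime $s$ divides all the terms of a type, then the type belongs to $\Sym(s)\wr\Sym(n/s)$. If there is no such prime, the type is {\em coprime}. We call a type {\em free} if it belongs to no transitive subgroup other than $\Alt(n)$ and $\Sym(n)$.

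\subsection{Notation}\label{not}
We write $p,q,r,\sigma$ for $p_1,p_2,p_3,\sigma(n)$, and we put
$$m:=\frac n{pqr},\qquad \nu:=\frac{(p-1)(q-1)}4 .$$
Then $m$ is odd, $\nu$ is an integer with $\nu\geq2$, and
\begin{equation}\label{gh}
g(n)=2\nu rm+2,\qquad h(n)=g(n)-\frac{(2\nu-1)m-3}2 .
\end{equation}
A {\em large prime} is a prime divisor of $n$ other than $p$ and $q$. Let
$$E:=\{k:\ 0<k<n,\ \gcd(k,pq)=1,\ \gcd(k,n)>1\}.$$
Every element of $E$ is a multiple of a large prime, so
\begin{equation}\label{E}
|\{k\in E: k\leq L\}|\leq\sigma L\qquad\text{for all }L>0.
\end{equation}

Choose $\varepsilon$ with $\varepsilon\equiv-1\pmod p$ and $\varepsilon\equiv1\pmod q$. Two integers $y,y'$ coprime to $pq$ are {\em opposite} if $y'\equiv\pm\varepsilon y\pmod{pq}$. Equivalently, $y'\equiv-y$ modulo one of $p,q$ and $y'\equiv y$ modulo the other. The group $\{\pm1,\pm\varepsilon\}$ has order $4$ and acts on the units modulo $pq$ with $\nu$ orbits. Each orbit consists of two pairs $\{\pm c\}$ and $\{\pm\varepsilon c\}$, and the members of one pair are opposite to the members of the other.

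Finally, $\tau$ denotes the largest number of divisors of a positive integer not exceeding $n$. By the divisor bound, $\tau=n^{o(1)}$. Implied constants are absolute unless indicated otherwise.

\subsection{The idea of the proofs}\label{idea}
The basic set behind~\eqref{g} consists of two wreath products and the subgroups $\Sym(k)\times\Sym(n-k)$ with $k$ coprime to $pq$. The subgroups with $k$ coprime to $n$ cannot be avoided, so any saving must come from $E$. If we pay for the extra component $\Alt(n)$, the types with three terms no longer matter, and the decisive types are those with four. This reduction to the seven subsums of a type with four terms is the point of view of~\cite{EM}.

The key observation is that the seven subsums of a coprime type can all be divisible by $p$, $q$ or $r$ in only two ways. One needs a subsum divisible by $pqr$, and the other needs two opposite subsums. So we may discard half of the multiples of $r$ in $E$, chosen so that no two are opposite, at the price of adding the multiples of $pqr$. This gives Theorem~\ref{upper}.

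For the lower bound we show that the same two patterns supply many free types. They force a basic set to pay for the differences between discarded integers that are congruent modulo $pq$, and they prevent it from discarding opposite integers. Counting these differences gives the exact value.

\section{Partitions and a divisibility result}\label{sec:div}

\begin{lemma}\label{patterns}
Let $\Pi$ be a set of three prime divisors of $n$, and let $\mathfrak p$ be a type with at least four terms. Suppose that every subsum of $\mathfrak p$ is divisible by some prime in $\Pi$, and that no prime in $\Pi$ divides all the terms. Then the terms can be grouped into four sums $a,b,c,d$, and we can write $\Pi=\{u,v,w\}$, so that no prime in $\Pi$ divides all of $a,b,c,d$ and one of the following holds:
\begin{description}
\item[(A)] $u\mid a,b$, and $v\mid a,c$, and $w\mid a,d$;
\item[(B)] $u\mid a,b$, and $v\mid c,d$, and $w\mid a+c,\,a+d$.
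\end{description}
\end{lemma}

\begin{proof}
For each $s\in\Pi$, at least two terms are not divisible by $s$. Replacing two terms by their sum preserves the divisibility hypotheses, unless they are the only two terms not divisible by some $s\in\Pi$. This rules out at most three pairs, while five terms provide ten. So we may assume that $\mathfrak p=[a,b,c,d]$.

A {\em split} is one of the three ways of dividing the terms into two pairs. We say that $s\in\Pi$ divides a split if it divides the sums of its pairs. A {\em line} consists of two terms and the split that pairs them. Let $Z_s$ be the set of terms and splits divisible by $s$.

The set $Z_s$ contains at most two terms, and if it contains two then it is a line. If it contains a term and a split, then it contains two terms. It does not contain all three splits: otherwise $s$ would divide $(a+b)+(a+c)+(a+d)-n=2a$, and hence every term. So $Z_s$ is a line, or a pair of splits, or has at most one element.

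The three sets $Z_s$ cover the four terms and the three splits. If at most one of them is a line, then to cover the terms we need one line and two single terms, and two splits are missed. So two of the sets are lines, and these lines are distinct because the third set has at most three elements. If they share a term, we may take their terms to be $a,b$ and $a,c$. The third prime then divides $d$ and $a+d$, which gives~(A). Otherwise their terms are $a,b$ and $c,d$, and the third prime divides the two remaining splits, which gives~(B).
\end{proof}

\begin{corollary}\label{twocases}
Let $s$ be a large prime, and let $\mathfrak p$ satisfy the hypotheses of Lemma~\ref{patterns} with $\Pi=\{p,q,s\}$. Then one of the following holds:
\begin{description}
\item[(i)] $\mathfrak p$ has a subsum $a$ divisible by $pqs$, and subsums $y$ and $y+a$ coprime to $pq$;
\item[(ii)] $\mathfrak p$ has a subsum divisible by two of the primes $p,q,s$, and it has two opposite subsums.
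\end{description}
\end{corollary}

\begin{proof}
In case~(A), let $y$ be the one of $b,c,d$ that is divisible by $s$. Neither $p$ nor $q$ divides three of $a,b,c,d$, so $y$ is coprime to $pq$ and~(i) holds.

In case~(B), the subsum $a+b=n-(c+d)$ is divisible by $uv$, and
$$c\equiv-d\not\equiv0\!\!\pmod u,\quad a\equiv-b\not\equiv0\!\!\pmod v,\quad a\equiv b\equiv-c\equiv-d\not\equiv0\!\!\pmod w.$$
If $s=u$, then $a$ and $b$ are opposite. If $s=v$, then $c$ and $d$ are opposite. If $s=w$, then $a+c$ and $a+d$ are opposite.
\end{proof}

\section{Primitive components}\label{sec:prim}

\begin{lemma}\label{primitive}
Let $H$ be a primitive subgroup of $\Sym(n)$ not containing $\Alt(n)$.
\begin{description}
\item[(i)] If $[k,n-k]$ belongs to $H$, then $n$ is a square and $\sqrt n$ divides $k$.
\item[(ii)] If a coprime type with three or four terms belongs to $H$, then one of its terms is coprime to $n$.
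\end{description}
\end{lemma}

\begin{proof}
Recall that $n$ is odd, is not a prime power, and is at least $105$. M\"uller~\cite[Theorem~3.3]{Mu} classified the primitive groups containing an element with exactly two cycles. Apart from $\Alt(n)$ and $\Sym(n)$, every group in his list has prime power degree or even degree, except for $\Sym(M)\wr\Sym(2)$ in product action. There $n=M^2$ and both cycle lengths are multiples of $M$. This gives~(i).

The coprime types with at most four terms that belong to $H$ are listed, for $n>36$, in~\cite[Lemma~3.2]{EM}, which is derived from~\cite{GMPS1,GMPS2}. For three or four terms and $n$ not a prime power, the list leaves two possibilities. In the first, $n=(Q^d-1)/(Q-1)$ and one term is $(Q^{d_1}-1)/(Q-1)$ with $\gcd(d_1,d)=1$. In the second, $n=M^2$ and one term is $k_1k_2$, where $k_1,k_2,M-k_1,M-k_2$ are pairwise coprime. In both cases the term named is coprime to $n$.
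\end{proof}

\section{Imprimitive components}\label{sec:imprim}

In this section we produce four families of free types. We start from the standard description of the types in a wreath product; compare~\cite[Section~4]{BPS1} and~\cite[Lemma~3.1]{EM}. For a positive integer $S$, put $e(S):=S/\gcd(S,n)$.

\begin{lemma}\label{cells}
Suppose that a type belongs to $\Sym(B)\wr\Sym(n/B)$, where $B\mid n$ and $1<B<n$. Then its terms can be divided into {\em cells} so that each cell has sum $eB$, for some $e$ dividing all the terms of that cell. Moreover:
\begin{description}
\item[(i)] if a cell has sum $S$, then $e(S)$ divides all its terms;
\item[(ii)] if the type is coprime, there are at least two cells, and some cell has at least two terms;
\item[(iii)] if the type is $[k,n-k]$, then $B$ or $n/B$ divides $k$.
\end{description}
\end{lemma}

\begin{proof}
Take an element of the given type and one of its cycles on the set of blocks, of length $e$ say. The cycles on points lying in these $e$ blocks have total length $eB$, and each has length divisible by $e$. Let these lengths form a cell. Part~(i) holds because $B$ divides $\gcd(S,n)$. If there is only one cell then $n/B$ divides every term, and if every cell has one term then $B$ divides every term. This gives~(ii) and~(iii).
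\end{proof}

By Lemmas~\ref{primitive}(i) and~\ref{cells}(iii), the type $[k,n-k]$ is free whenever $\gcd(k,n)=1$. For longer types we use three simple facts.

\begin{description}
\item[(F1)] If $S$ is coprime to $pq$, then so is $e(S)$, and $e(S)\geq pqS/n\geq15S/n$. In particular $e(n-y)\geq8$ for $y\in E$ with $y<n/2$.
\item[(F2)] Among $J$ consecutive terms of an arithmetic progression with difference $pq$, at most $J\gcd(e,pq)/e+1$ are divisible by $e$. Hence at most $\sigma J+\tau$ are divisible by a large prime.
\item[(F3)] If $0<|z|\leq n$, then at most $\tau^2$ integers have the form $eB$ with $e\mid z$ and $B\mid n$.
\end{description}

\begin{lemma}\label{free}
Suppose that $pq\sigma\leq1/200$. In parts (i), (ii) and (iv) suppose also that $n$ is sufficiently large.
\begin{description}
\item[(i)] Let $y\in E$ with $y<n/2$. There are at least $n/(3pq)$ values of $b$ for which $[y,b,c]$, with $c=n-y-b$, is a free type with $p\mid b$ and $q\mid c$.
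\item[(ii)] Let $y<y'$ be elements of $E$ with $y\equiv y'\pmod{pq}$ and $y+y'\leq n$, and suppose that $a:=y'-y<n/2$. There are at least $n/(33pq)$ values of $b$ for which $[a,y,b,c]$, with $c=n-y'-b$, is a free type with $p\mid b$ and $q\mid c$.
\item[(iii)] Let $y,y'<n/2$ be opposite elements of $E$, and let $L:=\min\{y,y'\}$. There are at least $0.7L/(pq)-O(\tau^2)$ values of $a$ for which
$$[a,b,c,d]:=[a,\ n-y-y'+a,\ y-a,\ y'-a]$$
is a free type and each of $a,b,c,d,a+b$ is divisible by $p$ or $q$.
\item[(iv)] Let $y\in E$ with $y<n/10$. For all but $O(pq\tau^2)$ of the elements $y'<n/2$ of $E$ that are opposite to $y$, there are at least $n/(6pq)$ values of $b$ for which $[y,y',b,c]$, with $c=n-y-y'-b$, is a free type and each of $b,c,y+b,y+c$ is divisible by $p$ or $q$.
\end{description}
\end{lemma}

\begin{proof}
The hypothesis gives $\sigma\leq1/3000$ and $r>pq$. Hence $n/(pq)>\sqrt n$, and $\tau^2=o(n/(pq))$.

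In each part the term $b$ will run through $J$ consecutive terms of an arithmetic progression with difference $pq$. We first discard the values of $b$ divisible by a large prime; by~(F2) there are at most $\sigma J+\tau$ of them. The remaining types are coprime, because a prime dividing all the terms divides $n$ and the subsum $y$, and so is large. None of their terms is coprime to $n$. By Lemma~\ref{primitive}(ii), it remains only to count the types that admit cells as in Lemma~\ref{cells}.

\smallskip
(i) The conditions $p\mid b$ and $q\mid c$ determine $b$ modulo $pq$, and $J\geq n/(2pq)-O(1)$. Some cell has two terms. If it is $\{b,c\}$, then $e(n-y)$ divides $b$, which by~(F1) and~(F2) accounts for at most $J/8+1$ values. If it is $\{y,b\}$ or $\{y,c\}$, then its sum determines $b$ and has the form $eB$ with $e\mid y$; by~(F3) this accounts for $O(\tau^2)$ values. So at least $(7/8-\sigma)J-O(\tau^2)\geq n/(3pq)$ values give free types.

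\smallskip
(ii) Put $N:=n-y'=b+c$. Since $N\geq y$ and $N+y=n-a>n/2$, we have $N>n/4$. Thus $J\geq n/(4pq)-O(1)$. As $N$ is coprime to $pq$, so is every common divisor of $b$ and $c$. In particular $\gcd(b,c,n)=1$, so $b$ and $c$ cannot both form cells by themselves.

If $b$ and $c$ lie in different cells, then one of them shares its cell with $a$ or $y$. By~(F3) this accounts for $O(\tau^2)$ values of $b$. If they lie in the same cell, its sum $S$ is $N$, $n-y$ or $n-a$. Then $e(S)$ divides $b$ and $c$, and so is coprime to $pq$. By~(F1), $e(N)\geq4$ and $e(n-y)\geq8$. Also $e(n-a)\geq2$, since $n/2<n-a<n$. So this accounts for at most $(1/4+1/8+1/2)J+3$ values. At least $(1/8-\sigma)J-O(\tau^2)\geq n/(33pq)$ values remain.

\smallskip
(iii) Write $\{p,q\}=\{u,v\}$, where $y'\equiv-y\pmod u$ and $y'\equiv y\pmod v$. Let $a$ run through the integers with $0<a<L$, $a\equiv0\pmod u$ and $a\equiv y\pmod v$. Then $u\mid a,b$ and $v\mid c,d$, and $J=L/(pq)+O(1)$.

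Consider a cell with at least two terms, and with sum $eB$. Then $e$ divides one of
$$a+c=y,\quad a+d=y',\quad b+d=n-y,\quad b+c=n-y',$$
$$c-d=y-y',\quad b-a=n-y-y'.$$
These six integers are non-zero and do not depend on $a$. If the cell is $\{a,b\}$ or $\{c,d\}$, or has three terms, then its sum determines $a$. By~(F3) this accounts for $O(\tau^2)$ values.

So suppose that every cell with more than one term is one of $\{a,c\}$, $\{a,d\}$, $\{b,c\}$, $\{b,d\}$. If $b$ forms a cell by itself, then $B$ divides $b$ and one of $y,y'$. Then $b$ is divisible by a large prime and has been discarded. Otherwise $e(n-y)$ or $e(n-y')$ divides $b$, which accounts for at most $J/4+2$ values. At least $(3/4-\sigma)J-O(\tau^2)$ values remain.

\smallskip
(iv) Put $N:=n-y-y'$, so that $N>2n/5$. We exclude those $y'$ for which $y+y'=eB$ with $e\mid y$ and $B\mid n$, and those for which $e(N)<4pq$. This excludes at most $\tau^2+4pq\tau$ values of $y'$.

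Fix any other $y'$, and take $u,v$ as in~(iii). Let $b$ run through the integers with $0<b<N$, $b\equiv0\pmod u$ and $b\equiv-y\pmod v$. Then $u\mid b,c$ and $v\mid y+b,\,y+c$, and $J\geq2n/(5pq)-O(1)$.

By the choice of $y'$, the pair $\{y,y'\}$ is not a cell. So some cell with at least two terms contains $b$ or $c$. If it contains only one of them, then it contains $y$ or $y'$, and by~(F3) this accounts for $O(\tau^2)$ values of $b$. If it contains both, then $b$ is divisible by $e(N)$, $e(n-y)$ or $e(n-y')$. By~(F1) and~(F2) this accounts for at most $(1/4+1/8+1/8)J+3$ values. At least $(1/2-\sigma)J-O(\tau^2)\geq n/(6pq)$ values remain.
\end{proof}

\section{Intransitive components}\label{sec:intrans}

Throughout this section we assume that $n$ is sufficiently large and satisfies~\eqref{hyp}; in particular $pq\sigma\leq1/200$. We also assume, for a contradiction, that $\Sym(n)$ has a basic set $\delta$ with $|\delta|<h(n)$. We may take its components to be maximal subgroups.

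\begin{notation}\label{DY}
{\rm Let $t$ be the number of transitive components of $\delta$. Let $K$ be the symmetric set of those $k$ for which $\Sym(k)\times\Sym(n-k)$ is conjugate to a component. Put
$$D:=\{k\in K:\gcd(k,pq)>1\},\qquad Y:=\{k\notin K:\ 0<k<n,\ \gcd(k,pq)=1\}.$$
Let $D_0$ be the set of multiples of $pq$ in $D$, and let $D_1:=D\setminus D_0$. For a unit $c$ modulo $pq$, let $Y_c:=\{y\in Y:y\equiv c\pmod{pq}\}$.}
\end{notation}

The sets $D_0$, $D_1$ and $Y$ are symmetric. Since $|\delta|=|K|/2+t$ and $|K|=4\nu rm+|D|-|Y|$, we have
\begin{equation}\label{size}
|\delta|=g(n)-2+t+\frac{|D|-|Y|}2 .
\end{equation}
A free type with an even number of terms belongs to no transitive component, so it has a subsum in $K$. We use this repeatedly.

\begin{lemma}\label{four}
We have $Y\subseteq E$ and $|D|\leq|Y|\leq n/(200pq)$. Moreover $t\geq4$.
\end{lemma}

\begin{proof}
If $\gcd(k,n)=1$, then $[k,n-k]$ is free, so $k\in K$. Hence $Y\subseteq E$, and $|Y|\leq\sigma n\leq n/(200pq)$ by~\eqref{E}. The $n$-cycles require a transitive component, so $t\geq1$. Now $|\delta|<h(n)\leq g(n)$ by~\eqref{gh}, and $|D|$ and $|Y|$ are even. So~\eqref{size} gives $|D|\leq|Y|$.

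Let $u\in\{p,q\}$. The number of $k<n$ with $\gcd(k,n)=u$ is
$$\varphi(n/u)\geq\frac nu\cdot\frac23\cdot\frac45\,(1-\sigma)>|D|.$$
So some such $k$ is not in $K$, and then $[k,n-k]$ belongs to a transitive component. By Lemmas~\ref{primitive}(i) and~\ref{cells}(iii), this component is a wreath product $W_u$ with blocks of size $u$ or $n/u$. The components $W_p$ and $W_q$ are different because $n\neq pq$. Thus $t\geq2$, and~\eqref{size} now shows that $Y\neq\emptyset$.

Take $y\in Y$ with $y<n/2$. The type $[y,n-y]$ belongs to a transitive component other than $\Alt(n)$. This component is neither $W_p$ nor $W_q$, since $y$ is not divisible by $p$, $q$, $n/p$ or $n/q$.

Finally, consider the free types $[y,b,c]$ in Lemma~\ref{free}(i). At most $2|D|$ values of $b$ have $b\in D$ or $c\in D$, and $2|D|<n/(3pq)$. So one of these types has no subsum in $K$, and $\Alt(n)$ must be a component. Hence $t\geq4$.
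\end{proof}

\begin{lemma}\label{forced}
There is a number $L_0=8pq|D|+O(pq\tau^2)$ such that the following hold.
\begin{description}
\item[(i)] If $y,y'\in Y_c$ and $0<y'-y<n/2$, then $y'-y\in D_0$.
\item[(ii)] If $y,y'\in Y$ are opposite and less than $n/2$, then $\min\{y,y'\}\leq L_0$.
\item[(iii)] If $y\in Y$ and $y<n/10$, then $y+y'\in D_1$ for all but $O(pq\tau^2)$ of the elements $y'<n/2$ of $Y$ that are opposite to $y$.
\end{description}
\end{lemma}

\begin{proof}
(i) Replacing $(y,y')$ by $(n-y',n-y)$ if necessary, we may assume that $y+y'\leq n$. Suppose that $a:=y'-y$ is not in $D_0$. The types in Lemma~\ref{free}(ii) have the subsums $a,y,y'$, which are not in $K$, and the subsums $b,c,a+b,a+c$, which are divisible by $p$ or $q$. So for each of these types one of the last four lies in $D$. Each of the four determines $b$. Hence $n/(33pq)\leq4|D|$, contrary to Lemma~\ref{four}.

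(ii) In the types of Lemma~\ref{free}(iii), the subsums $a+c=y$ and $a+d=y'$ are not in $K$. So one of $a,b,c,d,a+b$ lies in $D$, and each of these determines $a$. Hence $0.7\min\{y,y'\}/(pq)\leq5|D|+O(\tau^2)$.

(iii) Let $y'$ be such that the conclusion of Lemma~\ref{free}(iv) holds. If $y+y'\notin D$, then in each of the types given there one of $b,c,y+b,y+c$ lies in $D$. This gives $n/(6pq)\leq4|D|$, contrary to Lemma~\ref{four}. So $y+y'\in D$. As $y$ and $y'$ are opposite, exactly one of $p,q$ divides $y+y'$.
\end{proof}

The next lemma shows that it does not pay to put more than $m$ elements into one set $Y_c$. It is the only place where we need the first condition of~\eqref{hyp} in full.

\begin{lemma}\label{differences}
Let $c$ be a unit modulo $pq$ and let $M:=|Y_c|$. Then $|D_0|\geq M-2$. If $M\geq m$, then
$$|D_0|\geq m-1+4\nu(M-m).$$
\end{lemma}

\begin{proof}
Let $I$ be one of the intervals $(0,n/2)$ and $(n/2,n)$. Let $A:=Y_c\cap I$, and let $\Delta$ be the number of distinct positive differences of elements of $A$. By Lemma~\ref{forced}(i) and the symmetry of $D_0$, we have $|D_0|\geq2\Delta$.

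We can choose $I$ with $|A|\geq\lceil M/2\rceil$, and then $\Delta\geq\lceil M/2\rceil-1$. This proves the first assertion. Since $m$ is odd, it also proves the second when $M=m$. Assume from now on that $M>m$.

For a large prime $s$, the multiples of $s$ in $(0,n)$ that are congruent to $c$ modulo $pq$ form a progression with difference $pqs$ and with an odd number $n/(pqs)$ of terms. Each of the two intervals contains $(n/(pqs)\pm1)/2$ of them. Let $m_I$ be the number lying in $I$ when $s=r$. Then $m_I\geq(m-1)/2$, and the two values of $m_I$ have sum $m$. If $s>r$, then $n/(pqs)\leq m-2$. So, for every large prime $s$, at most $m_I$ elements of $A$ are divisible by $s$.

Choose $I$ so that $|A|=m_I+k$ with $k\geq(M-m)/2$. Then $k\geq1$ and $|A|>m/2$. Let $s_0$ be a large prime dividing as many elements of $A$ as possible, and let $A_0$ be the set of these elements. Put $j:=|A|-|A_0|$, so that $j\geq k$.

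Call a pair $y<y'$ in $A$ {\em mixed} if $s\mid y$ and $s'\mid y'$ for two distinct large primes $s,s'$. Given $s$, $s'$ and $y'-y$, the integer $y$ is determined modulo $pqss'$. So the number of mixed pairs with a given difference is at most
$$\sum_{s\neq s'}\frac n{pqss'}\leq mr\sigma^2\leq\frac m{200pq}.$$
Consequently any $mj/4$ mixed pairs have at least $50pq\,j$ distinct differences.

Suppose that $|A_0|\geq|A|/2$. There are $|A_0|j>mj/4$ pairs with exactly one element in $A_0$. They are mixed, and their differences are not divisible by $s_0$. The set $A_0$ supplies at least $|A_0|-1$ further differences, all divisible by $s_0$. So $\Delta\geq|A_0|-1+50pq\,j$.

Suppose instead that $|A_0|<|A|/2$, so that $j>|A_0|$. Each $y\in A$ is divisible by a large prime, and at least $j$ elements of $A$ are not divisible by that prime. So there are at least $|A|j/2>mj/4$ mixed pairs, and $\Delta\geq50pq\,j$.

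In both cases
$$\Delta\geq|A_0|-1+(50pq-1)j=|A|-1+(50pq-2)j\geq\frac{m-1}2+(50pq-2)k.$$
Hence $|D_0|\geq m-1+(50pq-2)(M-m)$, and $50pq-2>4\nu$.
\end{proof}

\begin{proposition}\label{key}
We have $|Y|-|D|\leq(2\nu-1)m+1$.
\end{proposition}

\begin{proof}
For each orbit $\{\pm c,\pm\varepsilon c\}$ consider the two symmetric sets $Y_c\cup Y_{-c}$ and $Y_{\varepsilon c}\cup Y_{-\varepsilon c}$. By Lemma~\ref{forced}(ii), one of them has all its elements within $L_0$ of $0$ or $n$. Call this set, which may be empty, {\em minor}, and call the other {\em major}.

Let $Z$ be the total size of the minor sets. By~\eqref{E},
$$Z\leq2\sigma L_0\leq0.08|D|+O(\sigma pq\tau^2).$$
Now $\sigma\leq\tau/r=\tau pqm/n$ and $pq\leq n^{1/5}$, so
\begin{equation}\label{Z}
Z\leq0.08|D|+o(m).
\end{equation}

Let the major sets have sizes $2M_1,\dots,2M_\nu$, and let $M:=\max_iM_i$. Thus $M=|Y_c|$ for some $c$. Put
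$$w:=|D_0|-(m-1)+2\nu(m-M).$$
We claim that
\begin{equation}\label{w}
w\geq0,\qquad |D_0|\leq m+2w,\qquad M\geq m-w.
\end{equation}
If $M\geq m$, Lemma~\ref{differences} gives $w\geq(|D_0|-m+1)/2\geq0$. If $M<m$, it gives $w\geq(2\nu-1)(m-M)-1\geq m-M$, and clearly $|D_0|\leq m+w$. This proves~\eqref{w}.

Since $|Y|=2\sum_iM_i+Z$, we have
$$|Y|-|D|=(2\nu-1)m+1+Z-\Big(w+2\sum_i(M-M_i)+|D_1|\Big).$$
Suppose that the proposition is false. Then
\begin{equation}\label{contra}
Z>w+2\sum_i(M-M_i)+|D_1|.
\end{equation}
Together with~\eqref{w}, this gives $Z>0$, $|D|\leq m+2Z$, and $M_i\geq m-Z$ for all $i$. Substituting in~\eqref{Z} we obtain $0.84Z\leq0.08m+o(m)$. So, for large $n$,
$$Z<m/10,\qquad |D|<2m,\qquad M_i>9m/10\quad\text{for all }i.$$

As $Z>0$, some minor set contains an element $y\leq L_0$. We have
$$y\leq16pqm+O(pq\tau^2)=16n/r+O(n^{1/5}\tau^2)<n/10,$$
because $r\geq200pq$. Also $y\geq r$, so $r=O(pqm\tau^2)$ and $n=pqrm=O((pqm\tau)^2)$. It follows that
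$$\frac{pq\tau^2}m=O\Big(\frac{(pq)^2\tau^3}{\sqrt n}\Big)=o(1).$$
The major set in the same orbit as $y$ has more than $9m/10$ elements below $n/2$, and they are all opposite to $y$. By Lemma~\ref{forced}(iii),
$$|D_1|\geq9m/10-O(pq\tau^2)>m/2>Z,$$
which contradicts~\eqref{contra}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

For a symmetric set $X\subseteq\{1,\dots,n-1\}$, let $\delta_X$ consist of $\Alt(n)$, the three groups $\Sym(s)\wr\Sym(n/s)$ with $s\in\{p,q,r\}$, and the groups $\Sym(k)\times\Sym(n-k)$ with $k<n/2$ and $k\notin X$. Then
\begin{equation}\label{deltaX}
|\delta_X|=\frac{n-1-|X|}2+4.
\end{equation}
Suppose that every element of $X$ is divisible by $p$, $q$ or $r$, and that $\mathfrak p$ is a type belonging to no member of $\delta_X$. Then $\mathfrak p$ has an even number of terms, all its subsums lie in $X$, and none of $p,q,r$ divides all its terms. The last two conditions are incompatible for a type with two terms. So $\mathfrak p$ has at least four terms, and Corollary~\ref{twocases} applies with $s=r$. Thus $\delta_X$ is a basic set provided that $X$ excludes both conclusions of that corollary.

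\begin{proof}[Proof of Theorem~\ref{upper}]
From each orbit $\{\pm c,\pm\varepsilon c\}$ choose one of the two pairs, and let $\Gamma$ be the union of the chosen pairs. Then $\Gamma=-\Gamma$, $|\Gamma|=2\nu$, and no two elements of $\Gamma$ are opposite. Let $X_1$ be the set of those $k\in\{1,\dots,n-1\}$ for which either
\begin{itemize}
\item $k$ is divisible by $p$ or $q$, but not by $pqr$, or
\item $k$ is divisible by $r$, and its residue modulo $pq$ lies in $\Gamma$.
\end{itemize}
The set $X_1$ is symmetric. It contains no multiple of $pqr$ and no two opposite integers. So $\delta_{X_1}$ is a basic set.

The complement of $X_1$ consists of the $m-1$ multiples of $pqr$ and of $4\nu rm-2\nu m$ integers coprime to $pq$. By~\eqref{deltaX} and~\eqref{gh},
$$|\delta_{X_1}|=2\nu rm-\nu m+\frac{m-1}2+4=h(n).$$
Finally $(2\nu-1)m\geq3$, with equality if and only if $\nu=2$ and $m=1$, that is, if and only if $n=15r$. The comparison with $g(n)$ now follows from~\eqref{gh}.
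\end{proof}

A different choice of $X$ does better when $r$ is small compared with $pq$.

\begin{proposition}\label{second}
If $n$ is odd and has at least three prime divisors, then
$$\gamma(\Sym(n))\leq h(n)-\frac{n}{4p_1p_2p_3}\big((p_1-3)(p_2-3)-2p_3-2\big).$$
\end{proposition}

\begin{proof}
Let $X_2$ be the set of $k<n$ divisible by exactly one of $p,q,r$. Both conclusions of Corollary~\ref{twocases} give a subsum divisible by two of these primes, so $\delta_{X_2}$ is a basic set. We have
$$|X_1|=m\big(r(p+q-1)+2\nu-1\big),\qquad |X_2|=m\big((r-1)(p+q-2)+4\nu\big).$$
Hence $|X_2|-|X_1|=m\big((p-3)(q-3)-2r-2\big)/2$, and~\eqref{deltaX} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{upper}, it suffices to show that there is no basic set $\delta$ with $|\delta|<h(n)$. If there were one, then~\eqref{size}, Lemma~\ref{four}, Proposition~\ref{key} and~\eqref{gh} would give
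$$|\delta|\geq g(n)+2-\frac{(2\nu-1)m+1}2=h(n),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Fix a prime $r>12000$. The integers $k$ with no prime divisor up to $2r$ have positive density. The mean value of $\sum_{s\mid k}1/s$ over these integers, with $s$ running through primes, is $\sum_{s>2r}1/s^2<1/(2r)$. So this sum is at most $1/r$ for at least half of them. For such $k$, the integer $n=15rk$ has $(p_1,p_2,p_3)=(3,5,r)$ and $\sigma(n)\leq2/r$. Thus $p_1p_2p_3\sigma(n)^2\leq60/r<1/200$, and Theorem~\ref{main} applies once $k$ is large.

(ii) The case of two prime divisors is in~\cite{BP}; see also~\cite{BPS2}. If $n=15r$ with $r$ a sufficiently large prime, then~\eqref{hyp} holds and $\gamma(\Sym(n))=h(n)=g(n)$. In all other cases $\gamma(\Sym(n))\leq h(n)<g(n)$ by Theorem~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Since $|E|=n(1-1/p)(1-1/q)-\varphi(n)$, it suffices to show that
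$$\kappa(\Sym(n))=\frac{\varphi(n)}2+\frac{|E|}4+O(\tau^2).$$

Consider the types of the classes in an independent set. No two of them have a common subsum. At most one belongs to $\Alt(n)$, and for each prime divisor of $n$ at most one has all its terms divisible by that prime. At most $\varphi(n)/2$ of them have a subsum coprime to $n$.

Let $\mathfrak p$ be one of the remaining types. It is coprime, it has an even number of terms, and it has no subsum coprime to $n$; so it has at least four terms. We claim that it has at least two subsums in $E\cap(0,n/2)$. Otherwise its subsums in $E$ lie in $\{k,n-k\}$ for some $k\in E$. Apply Corollary~\ref{twocases} with a large prime $s$ dividing $k$. We obtain two distinct subsums in $E$ that are either congruent modulo $pq$ or opposite. But $k$ and $n-k$ are neither. This proves the claim, so there are at most $|E|/4$ remaining types. The upper bound follows.

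For the lower bound, note that every unit class modulo $pq$ contains the same number of elements of $E$, by the Chinese remainder theorem. As $E$ is symmetric, we can divide $E\cap(0,n/2)$ into $|E|/4$ pairs $\{y,y'\}$ of opposite elements. Order the pairs by increasing $L=\min\{y,y'\}$.

There is an absolute constant $C$ such that, when $L>Cpq\tau^2$, Lemma~\ref{free}(iii) provides at least $L/(2pq)$ values of $a$. By~\eqref{E}, only $O(\tau^2)$ pairs have $L\leq Cpq\tau^2$, and we drop them. For each of the other pairs in turn we choose a free type from Lemma~\ref{free}(iii) that has no subsum in common with the types already chosen.

To see that this is possible, note that the subsums coprime to $pq$ of the new type are $y,y',n-y,n-y'$, and these have not been used. By~\eqref{E} there are at most $\sigma L$ earlier types. Each has at most $10$ subsums divisible by $p$ or $q$, and these form a symmetric set. Each such subsum coincides with one of $a,b,c,d,a+b$ for at most $5$ values of $a$. So at most $50\sigma L\leq L/(4pq)$ values of $a$ are forbidden, and a choice remains.

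Now add the $\varphi(n)/2$ free types $[k,n-k]$ with $\gcd(k,n)=1$. We have $\varphi(n)/2+|E|/4-O(\tau^2)$ free types, each with an even number of terms, and no two have a common subsum. Two permutations of different types from this list generate a transitive subgroup, which contains an odd permutation of free type and is therefore $\Sym(n)$. So the corresponding classes form an independent set.
\end{proof}

\end{document}
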